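\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,mathtools,amsthm}
\usepackage{hyperref}

\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\calO}{\mathcal{O}}
\newcommand*{\A}{\mathtt{A}}
\newcommand*{\ta}{\mathtt{a}}
\newcommand*{\tb}{\mathtt{b}}
\newcommand*{\x}{\mathbf{x}}
\newcommand*{\y}{\mathbf{y}}
\newcommand{\PA}{\textsc{pa}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\shent}{H}
\newcommand{\fed}{\mathrm{a}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\|}{\|}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\title{A Short Proof of Convergence to the Gibbs Measures for Glauber Dynamics on Groups}
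\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C.~Shriver proved that, on a finitely generated group, Glauber dynamics carries every shift-invariant measure of finite free energy density to the set of Gibbs measures, and that minimizers of this density are Gibbs. We give a short proof of both theorems, valid for all finite-range interactions. It rests on one inequality: the drop in free energy density bounds the time integral of the squared error in each single-site Gibbs equation. That error is Lipschitz in time, so it tends to zero.
\end{abstract}

\section{Introduction, Main Results}

In the Glauber dynamics of the Ising model, each spin waits for an exponential time and is then redrawn from its equilibrium distribution given the other spins. A finite system run in this way settles into its Gibbs measure. An infinite system may have many Gibbs measures, and one asks whether it approaches that set.

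For shift-invariant initial measures on $\ZZ^r$, Holley \cite{holley} showed that it does, using the free energy per site of large boxes. On a tree, the boundary of a finite set is too large to be ignored. Shriver \cite{shriver} got around this by measuring free energy on finite actions of the group, and so obtained Holley's conclusion for a class of groups containing the free groups.

The purpose of this paper is to simplify the proof of Shriver's theorems. We keep his definitions and his plan of running the dynamics on the finite actions, but replace both halves of the argument.

First, \cite{shriver} shows that free energy density falls at a uniform rate near each non-Gibbs measure. This takes a nonlinear functional of ratios of cylinder probabilities, a martingale argument to identify its zeros, a Jensen inequality to pass to marginals, and a separate case for marginals without full support. We instead follow one \emph{linear} Gibbs equation at a time. The error in such an equation passes directly through spatial averages and weak limits, so none of those steps arises.

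Second, \cite{shriver} compares the finite and infinite dynamics in a transportation metric, through weighted Lipschitz bounds, an induction on powers of resolvents, and the Hille--Yosida formula. Our argument needs only convergence at each fixed time. We get this by iterating the forward equation and counting terms.

Beyond the existence of the dynamics and basic analysis, the only result we quote in the proofs is Pinsker's inequality.

\subsection{Related work}

The individual tools used below are classical. Integrating entropy production in time against an entropy bound of the order of the volume is the starting point of the method of Guo, Papanicolaou and Varadhan \cite{gpv}. Liu, Mohanty, Raghavendra, Rajaraman and Wu \cite{liu} use the same idea to show that a finite Glauber chain has nearly correct local conditional distributions at most times. Proposition~\ref{prop:finite} is a standard estimate of this type. The step from square integrability to convergence is a case of Barb\u{a}lat's lemma \cite{barbalat}.

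Proposition~\ref{prop:stability} is a qualitative form of the stability result in \cite{shriver}, and is in the spirit of the Trotter--Kurtz approximation theorem \cite[Section~1.6]{ek}. The count which proves it is familiar from the construction of quantum spin dynamics \cite{robinson}. We do not recover Shriver's explicit error bound for this comparison, which his main theorems do not require.

Barbieri and Meyerovitch \cite{bm} proved that equilibrium measures on sofic groups are Gibbs for very general systems. This is a counterpart of Theorem~\ref{thm:min} below for sofic pressure; its converse fails even for measures of finite pressure \cite{shriver2}. In the amenable setting, Holley's argument has recently been revisited by Austin \cite[Section~7.2]{austin}.

\subsection{Basic definitions and statements of the main theorems}

Fix a group $\Gamma$ with identity $e$ and generators $s_1,\dots,s_r$, and a finite alphabet $\A$. The shift on $\A^\Gamma$ is $(\beta\y)(\gamma)=\y(\gamma\beta)$, and $\Prob^\Gamma(\A^\Gamma)$ is the weakly compact set of probability measures it preserves. A function $f\colon\A^\Gamma\to\RR$ is \emph{local} if it depends on finitely many coordinates. We write $\norm{f}$ for the supremum norm and $\mu f$ for $\int f\,d\mu$.

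Given an action $\sigma\in\Hom(\Gamma,\Sym(V))$, a site $v\in V$ and a labeling $\x\in\A^V$, put
\[ (\Pi_v\x)(\gamma)=\x(\sigma^\gamma v), \qquad f_v=f\circ\Pi_v . \]
Thus $f_v$ is a copy of $f$ centered at $v$. If $V$ is finite, the \emph{empirical distribution} of $\zeta\in\Prob(\A^V)$ is the measure on $\A^\Gamma$ given by
\[ P^\sigma_\zeta f=\frac{1}{\abs{V}}\sum_{v\in V}\zeta f_v . \]
It is shift-invariant because $\Pi_{\sigma^\beta v}\x=\beta\,\Pi_v\x$.

Throughout, $\Sigma=(\sigma_n)$ is a sequence of actions on nonempty finite sets $V_n$ such that, for each finite $B\subset\Gamma$, the map $\gamma\mapsto\sigma_n^\gamma v$ is injective on $B$ for all but $o(\abs{V_n})$ sites $v$. This is the condition written $\Delta^{\sigma_n}\to0$ in \cite{shriver}.

The interaction is specified by an arbitrary local function $u$, the energy per site. The nearest-neighbor case treated in \cite{shriver} is
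\begin{equation}\label{eq:nn}
u(\y)=h(\y(e))+\sum_{i=1}^r J(\y(e),\y(s_i)), \qquad J \text{ symmetric}.
\end{equation}
On a finite $V$, the total energy is $U=\sum_v u_v$ and the free energy is $F(\zeta)=\zeta U-\shent(\zeta)$, with $\shent$ the Shannon entropy. Shriver's \emph{free energy density} is
\[ \fed_\Sigma(\mu)=\sup_{\calO\ni\mu}\ \limsup_{n\to\infty}\ \inf\left\{\frac{F(\zeta)}{\abs{V_n}} : \zeta\in\Prob(\A^{V_n}),\ P^{\sigma_n}_\zeta\in\calO\right\}, \]
where $\calO$ runs over weak-open neighborhoods of $\mu$ and $\inf\varnothing=+\infty$.

Write $\mu_t$ for the law at time $t$ of the Glauber dynamics started from $\mu$ (see Section~\ref{sec:glauber}). For $u$ as in \eqref{eq:nn}, the next three statements are the main results of \cite{shriver}.

\begin{mainthm}\label{thm:min}
For every $\Sigma$, all minimizers of $\fed_\Sigma$ on $\Prob(\A^\Gamma)$ are Gibbs measures.
\end{mainthm}

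\begin{mainthm}\label{thm:main}
Let $\mu\in\Prob^\Gamma(\A^\Gamma)$, and assume that $\fed_\Sigma(\mu_s)$ is finite for some $\Sigma$ and some $s\geq0$. Then $\mu_t$ approaches the set of Gibbs measures in the weak topology as $t\to\infty$.
\end{mainthm}

The group $\Gamma$ has \emph{property \PA} if, for every finite alphabet $\A$, the finitely supported elements of $\Prob^\Gamma(\A^\Gamma)$ are dense in it. Free groups are examples \cite[Theorem~3.4]{bowen}.

\begin{cor}\label{cor:PA}
Under property \PA, Theorem~\ref{thm:main} applies to every shift-invariant $\mu$, and such a $\mu$ is Glauber-invariant exactly when it is Gibbs.
\end{cor}

\section{Definitions}

\subsection{Glauber dynamics}\label{sec:glauber}

Let $\sigma$ be either an action on a finite set $V$ or the action on $V=\Gamma$ by left multiplication. Choose a finite set $W\ni e$ containing the coordinates on which $u$ depends, and let
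\[ \Phi_v=\sum_{w\in\{\sigma^\beta v\,:\,\beta\in W^{-1}\}}u_w . \]
This sum includes every $u_w$ that depends on the spin at $v$. On $\Gamma$, the function $\Phi_\gamma$ depends only on the coordinates in $N\gamma$, where $N=WW^{-1}$.

Let $\x^{v\to\ta}$ be $\x$ with the spin at $v$ replaced by $\ta$. The Markov kernel which redraws that spin is
\[ K_vg(\x)=\frac{\sum_{\ta\in\A}\exp\{-\Phi_v(\x^{v\to\ta})\}\,g(\x^{v\to\ta})}{\sum_{\ta\in\A}\exp\{-\Phi_v(\x^{v\to\ta})\}} . \]
Terms of the energy not involving the spin at $v$ cancel from this ratio. So for finite $V$ we may replace $\Phi_v$ by $U$, and for \eqref{eq:nn} on $\Gamma$ we get the rates of \cite{shriver}.\footnote{Here the $s_i$ are nontrivial and the neighbors $s_i^{\pm1}\gamma$ are counted with multiplicity. Other conventions for loops and repeated edges only reweight the terms of \eqref{eq:nn}. They are covered too, since $u$ is arbitrary and finiteness of $\fed_\Sigma$ does not depend on $u$.}
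Set
\[ D_v=K_v-I, \qquad \Omega=\sum_{v\in V}D_v . \]
We have $\norm{D_vg}\leq2\norm{g}$, and $D_vg=0$ unless $g$ depends on the spin at $v$. In particular $\Omega$ maps local functions to local functions.

\emph{Glauber dynamics} is the Markov semigroup with generator $\Omega$; on $\Gamma$ it is constructed in \cite[Theorem~I.3.9]{liggett}. From that construction we use only the semigroup property and the forward equation
\begin{equation}\label{eq:forward}
\mu_tf=\mu f+\int_0^t\mu_s\Omega f\,ds \qquad (f\text{ local}).
\end{equation}

\subsection{Gibbs measures}

A measure $\mu\in\Prob(\A^\Gamma)$ is \emph{Gibbs} if $\mu K_\gamma=\mu$ for all $\gamma\in\Gamma$. The kernels $K_\gamma$ are translates of $K_e$, and local functions are dense in $C(\A^\Gamma)$. Hence a shift-invariant $\mu$ is Gibbs if and only if
\begin{equation}\label{eq:gibbs}
\mu D_ef=0 \quad\text{for every local $f$ with $\norm{f}\leq1$.}
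\end{equation}

\subsection{Models for measures on $\A^\Gamma$}

Say that a sequence $\zeta^n\in\Prob(\A^{V_n})$ \emph{models} $\mu$ if $P^{\sigma_n}_{\zeta^n}\to\mu$ weakly. Only shift-invariant measures can have models. The dynamics preserves this relation:

\begin{prop}\label{prop:stability}
If $(\zeta^n)$ models $\mu$, then $(\zeta^n_t)$ models $\mu_t$ for each $t\geq0$. Moreover, for every local $f$,
\[ \frac{1}{\abs{V_n}}\sum_{v\in V_n}\zeta^n_tD_vf_v\longrightarrow\mu_tD_ef . \]
\end{prop}

The proof, which does not involve free energy, is in Section~\ref{sec:infinite}.

\subsection{Free energy density}

In terms of models, the definition of $\fed_\Sigma$ reads
\begin{equation}\label{eq:seq}
\fed_\Sigma(\mu)=\min\left\{\limsup_{n\to\infty}\frac{F(\zeta^n)}{\abs{V_n}} : (\zeta^n)\text{ models }\mu\right\},
\end{equation}
with $\min\varnothing=+\infty$. Indeed, ``$\leq$'' is immediate. If $\fed_\Sigma(\mu)<\infty$, take a decreasing neighborhood base $(\calO_k)$ at $\mu$. There are $n_1<n_2<\cdots$ such that each $n\geq n_k$ admits a $\zeta$ with $P^{\sigma_n}_\zeta\in\calO_k$ and $F(\zeta)/\abs{V_n}\leq\fed_\Sigma(\mu)+1/k$. Using these for $n_k\leq n<n_{k+1}$ gives a model attaining $\fed_\Sigma(\mu)$.

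Since $0\leq\shent(\zeta)\leq\abs{V}\log\abs{\A}$, it follows that $\fed_\Sigma(\mu)$ is finite exactly when $\mu$ has a model, and that always
\begin{equation}\label{eq:lower}
\fed_\Sigma(\mu)\geq\min u-\log\abs{\A}.
\end{equation}

\section{Proofs of Theorems \ref{thm:min} and \ref{thm:main}}

For positive probability vectors $p,q$ on a finite set, Pinsker's inequality \cite[Lemma~11.6.1]{ct} states that $\sum p\log(p/q)\geq\frac12\norm{p-q}_1^2$. Adding the same inequality with $p$ and $q$ exchanged gives
\begin{equation}\label{eq:pinsker}
\sum(p-q)(\log p-\log q)\geq\norm{p-q}_1^2 .
\end{equation}

\begin{prop}\label{prop:finite}
For any action on a finite set $V$, any $\zeta\in\Prob(\A^V)$ and any $T\geq0$,
\[ F(\zeta_T)+\int_0^T\sum_{v\in V}\norm{\zeta_tK_v-\zeta_t}_1^2\,dt\leq F(\zeta). \]
\end{prop}

\begin{proof}
Fix $t>0$ and write $p=\zeta_t$ and $q_v=pK_v$. The chain is irreducible, so $p$ is positive, and so is
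\[ q_v(\x)=\exp\{-U(\x)\}\cdot\frac{\sum_\ta p(\x^{v\to\ta})}{\sum_\ta\exp\{-U(\x^{v\to\ta})\}} . \]
This formula shows that $U+\log q_v$ does not depend on the spin at $v$. It is therefore fixed by $K_v$, so $\sum_\x(q_v-p)(U+\log q_v)=0$. Now $F(p)=\sum_\x p\,(U+\log p)$, and $\frac{d}{dt}\zeta_t=\sum_v(q_v-p)$ has total mass zero. Hence
\begin{align*}
\frac{d}{dt}F(\zeta_t)
&=\sum_v\sum_\x(q_v-p)(U+\log p)\\
&=\sum_v\sum_\x(q_v-p)(\log p-\log q_v)
\leq-\sum_v\norm{q_v-p}_1^2
\end{align*}
by \eqref{eq:pinsker}. Integrate, using the continuity of $F(\zeta_t)$ at $t=0$.
\end{proof}

Testing against the copies of a single function carries this inequality over to $\Gamma$.

\begin{prop}\label{prop:key}
For any $\mu\in\Prob(\A^\Gamma)$, any local $f$ with $\norm{f}\leq1$ and any $T\geq0$,
\[ \fed_\Sigma(\mu_T)+\int_0^T(\mu_tD_ef)^2\,dt\leq\fed_\Sigma(\mu). \]
\end{prop}

\begin{proof}
We may assume $\fed_\Sigma(\mu)<\infty$. Let $(\zeta^n)$ attain the minimum in \eqref{eq:seq}. Since $\abs{\zeta^n_tD_vf_v}\leq\norm{\zeta^n_tK_v-\zeta^n_t}_1$, Proposition~\ref{prop:finite} and the Cauchy--Schwarz inequality give
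\[ \frac{F(\zeta^n_T)}{\abs{V_n}}+\int_0^T\bigg(\frac{1}{\abs{V_n}}\sum_{v\in V_n}\zeta^n_tD_vf_v\bigg)^{2}dt\leq\frac{F(\zeta^n)}{\abs{V_n}} . \]
Take the limit superior in $n$. The integrand is at most $4$, and it tends to $(\mu_tD_ef)^2$ by Proposition~\ref{prop:stability}. By the same proposition $(\zeta^n_T)$ models $\mu_T$, so the first term has limit superior at least $\fed_\Sigma(\mu_T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
The point mass at a constant labeling is modeled by point masses at constant labelings. So a minimizer $\mu$ has $\fed_\Sigma(\mu)<\infty$, and in particular is shift-invariant. As $\fed_\Sigma(\mu_1)\geq\fed_\Sigma(\mu)$, the integral in Proposition~\ref{prop:key} with $T=1$ is zero. Its integrand is continuous, hence vanishes at $t=0$. This is \eqref{eq:gibbs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing $\mu$ by $\mu_s$, assume $\fed_\Sigma(\mu)<\infty$. Fix a local $f$ with $\norm{f}\leq1$ and let $\varphi(t)=\mu_tD_ef$. By Proposition~\ref{prop:key} and \eqref{eq:lower}, $\int_0^\infty\varphi^2<\infty$. By \eqref{eq:forward}, $\varphi$ is Lipschitz with constant $L=1+\norm{\Omega D_ef}$. Therefore
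\[ \frac{\abs{\varphi(t)}^3}{3L}=\int_0^{\abs{\varphi(t)}/L}\big(\abs{\varphi(t)}-Lz\big)^2\,dz\leq\int_t^\infty\varphi^2\longrightarrow0 \qquad (t\to\infty). \]
So every weak limit point of $\mu_t$ as $t\to\infty$ satisfies \eqref{eq:gibbs}. It is also shift-invariant, since each $\mu_t$ has a model. Thus all limit points are Gibbs, and compactness of $\Prob(\A^\Gamma)$ finishes the proof.
\end{proof}

\section{Groups with property PA}

This section is needed only for the corollary. The use of a Bernoulli measure to make the actions nearly free is taken from \cite{shriver}, where some ideas of the corresponding proof are credited to Lewis Bowen.

\begin{proof}[Proof of Corollary~\ref{cor:PA}]
For $\gamma\neq e$, the open set $\{\y\in\{0,1\}^\Gamma:\y(\gamma)\neq\y(e)\}$ has uniform Bernoulli measure $1/2$. By property \PA\ it contains a point with a finite orbit $O_\gamma$, and $\gamma$ moves that point.

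Given $\mu\in\Prob^\Gamma(\A^\Gamma)$, choose finitely supported shift-invariant measures $\nu^n\to\mu$. Let $X_n$ be the disjoint union of the support of $\nu^n$ and the orbits $O_\gamma$ for $\gamma\neq e$ of word length at most $2n$. Let $V_n$ be the image of $\Gamma$ in $\Sym(X_n)$, with quotient map $\gamma\mapsto\bar\gamma$, and set $\sigma_n^\gamma v=\bar\gamma v$. For every $v$, the map $\gamma\mapsto\sigma_n^\gamma v$ is injective on the ball of radius $n$, so $\Sigma=(\sigma_n)$ is admissible.

For $\y$ in the support of $\nu^n$, the value $\y(\gamma)=(\gamma\y)(e)$ depends only on $\bar\gamma$. So $\y$ descends to a labeling $\bar\y\in\A^{V_n}$, and $\Pi_{\bar\beta}\bar\y=\beta\y$. As $\nu^n$ is shift-invariant, its image $\zeta^n$ under $\y\mapsto\bar\y$ has $P^{\sigma_n}_{\zeta^n}=\nu^n$. Thus $\mu$ has a model, and Theorem~\ref{thm:main} applies.

If $\mu$ is Glauber-invariant, it is its own limit point and so is Gibbs. The converse holds for every $\Gamma$ and is checked after Lemma~\ref{lem:iterate}.
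\end{proof}

\section{Proofs concerning the infinite-volume dynamics}\label{sec:infinite}

\begin{lemma}\label{lem:iterate}
Suppose that numbers $E_t(f)\in[0,2\norm{f}]$, measurable in $t\geq0$, satisfy $E_t(f)\leq\int_0^tE_s(\Omega f)\,ds$ for all local $f$. Then $E_t(f)=0$ for all local $f$ and all $t\leq\tau\coloneqq1/(4\abs{N})$.
\end{lemma}

\begin{proof}
If $f$ depends on at most $m$ coordinates, then $\Omega f$ is a sum of at most $m$ functions $D_\gamma f$. Each has norm at most $2\norm{f}$ and depends on at most $m+\abs{N}$ coordinates. Iterating both the hypothesis and this count $k$ times,
\[ E_t(f)\leq\frac{t^k}{k!}\cdot2\norm{\Omega^kf}\leq2\norm{f}\prod_{j=0}^{k-1}\frac{2t\,(m+j\abs{N})}{j+1} . \]
The factors tend to $2t\abs{N}\leq1/2$, so the product tends to zero.
\end{proof}

For example, a Gibbs measure has $\mu\Omega f=0$ for local $f$, so by \eqref{eq:forward} the lemma applies to $E_t(f)=\abs{\mu_tf-\mu f}$. Hence $\mu_t=\mu$ for $t\leq\tau$, and then for all $t$.

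\begin{proof}[Proof of Proposition~\ref{prop:stability}]
Let $f$ depend only on the coordinates in a finite set $B\ni e$. Write $\sigma=\sigma_n$, and suppose that $\gamma\mapsto\sigma^\gamma v$ is injective on $NB$. For $\gamma\in B$ we then have
\[ \Phi_{\sigma^\gamma v}=\sum_{\beta\in W^{-1}\gamma}u_{\sigma^\beta v}=(\Phi_\gamma)_v . \]
Also $\Pi_v(\x^{\sigma^\gamma v\to\ta})$ and $(\Pi_v\x)^{\gamma\to\ta}$ agree on $NB$, which contains all coordinates read by $f$ and $\Phi_\gamma$. Hence $D_{\sigma^\gamma v}f_v=(D_\gamma f)_v$. Taking $\gamma=e$, or summing over $\gamma\in B$, gives
\begin{equation}\label{eq:local}
D_vf_v=(D_ef)_v \qquad\text{and}\qquad \Omega f_v=(\Omega f)_v .
\end{equation}
So \eqref{eq:local} holds for all but $o(\abs{V_n})$ sites $v$. At every site, all four functions in \eqref{eq:local} are bounded by $2\abs{B}\norm{f}$.

Put $\nu^n_t=P^{\sigma_n}_{\zeta^n_t}$. Apply the forward equation of the finite chain to $f_v$ and average over $v$. By the second identity in \eqref{eq:local},
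\[ \nu^n_tf=\nu^n_0f+\int_0^t\nu^n_s\Omega f\,ds+o(1) \qquad (n\to\infty). \]
Subtract \eqref{eq:forward} and recall that $\nu^n_0\to\mu$. The integrands are uniformly bounded, so Fatou's lemma shows that
\[ E_t(f)=\limsup_{n\to\infty}\abs{\nu^n_tf-\mu_tf} \]
satisfies the hypothesis of Lemma~\ref{lem:iterate}. Thus $(\zeta^n_t)$ models $\mu_t$ for $t\leq\tau$. Since $\tau$ depends only on $N$, restarting at times $\tau,2\tau,\dots$ gives this for all $t$. Finally, by the first identity in \eqref{eq:local},
\[ \frac{1}{\abs{V_n}}\sum_{v\in V_n}\zeta^n_tD_vf_v=\nu^n_tD_ef+o(1)\longrightarrow\mu_tD_ef. \qedhere \]
\end{proof}

\end{document}
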